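\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ps}{\mathsf P_\star}
\newcommand{\lbq}{\underline q}
\newcommand{\ubq}{\bar q}
\newcommand{\eps}{\varepsilon}
\newcommand{\TAP}{\mathrm{TAP}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Enumerating and sampling the pure states\\ of the negative spherical perceptron}
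\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be the set of points on the sphere of radius $\sqrt N$ that satisfy $\alpha N$ random Gaussian inequalities with margin $\kappa<0$. Assuming that the Parisi measure has no overlap gap, El Alaoui and Sellke constructed a vector that they expected to be the barycenter of one pure state of $S$. They left open the problem of sampling from that state. We work under the same assumption, in the near-jamming regime where the support of the Parisi measure ends close to $1$. For every $\eps>0$ we give algorithms running in time $e^{\eps N}$ that list the barycenters of \emph{all} pure states, sample uniformly from $S$ with exponentially small total variation error, and compute the volume of $S$ with exponentially small relative error. The main step shows that all but an exponentially small fraction of solutions are joined to the root of the ultrametric tree by a nearly continuous path of maximizers of a TAP free energy.
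\end{abstract}

\section{Introduction and main results}

Fix $\kappa<0$ and $\alpha>0$, and put $M=\lfloor\alpha N\rfloor$. Let $A\in\R^{M\times N}$ have i.i.d.\ $N(0,1/N)$ entries. Let $\bS\subset\R^N$ be the sphere of radius $\sqrt N$, with uniform probability measure $\mu$. The solution set of the spherical perceptron is
\[S=S(A)=\{\sigma\in\bS:\ (A\sigma)_a\ge\kappa\ \text{ for all }a\le M\}.\]
We write $|x|$ for the Euclidean norm, $\|x\|=|x|/\sqrt N$, and $R(x,x')=\la x,x'\ra/N$. ``With high probability'' (w.h.p.) means with probability tending to one as $N\to\infty$.

For nonnegative margins the problem is convex, and Gardner's volume formula \cite{Gar} was proved in \cite{ST}. For $\kappa<0$ it is a standard mean-field model of jamming. Franz et al.\ \cite{FPSUZ} predicted that near the satisfiability threshold, $S$ splits into pure states arranged on a continuously branching tree. El Alaoui and Sellke \cite{EAS} turned this prediction into an algorithm. On the set $\Lambda$ of parameters where the Parisi measure is supported on a nondegenerate interval $[\lbq,\ubq]$, their message passing scheme reaches a point of norm $\sqrt{\ubq N}$ satisfying the inequalities. They expected this point to be the barycenter of a pure state, and identified sampling from such a state as a problem needing new ideas.

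Much has been learned since. The Parisi formula for bounded potentials is proved in \cite{OAI}; see also \cite{CM}. Capacity and jamming are studied in \cite{AL,OAIj}. The reach of message passing and of Lipschitz algorithms is analyzed in \cite{MZ,HSS}. These algorithms build \emph{some} good point. Their analysis does not say whether the states that carry the volume of $S$ can be found. For the Sherrington--Kirkpatrick (SK) model, polynomial-time sampling is known at high temperature \cite{EMS,LSS,DHMR}. At low temperature, Glauber dynamics mixes in subexponential time if it is started from an equilibrium sample \cite{OAIg}. For the perceptron in its replica symmetry breaking phase, we know of no earlier sampling or volume algorithm with running time $e^{o(N)}$.

Our results hold for \emph{admissible} parameters (Definition~\ref{def:adm}). By Proposition~\ref{prop:jam}, every $(\kappa,\alpha)\in\Lambda$ below the satisfiability threshold is admissible as soon as $(1+\kappa^2)(1-\ubq)$ is smaller than a universal constant. This is the regime emphasized in \cite{EAS}, where $\ubq\to1$ is expected at the threshold. As in that paper, algorithms use real arithmetic and have oracle access to the solution of the Parisi problem.

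\begin{theorem}[All pure states]\label{thm:states}
Let $(\kappa,\alpha)$ be admissible and $\eps>0$. There are $c>0$ and an algorithm running in time $e^{\eps N}$ that outputs a list $\cL$ of vectors of norm $\sqrt{\ubq N}$ such that, w.h.p., the following hold.
\begin{enumerate}
\item[(a)] All but a fraction $e^{-cN}$ of $S$ is partitioned into cells $\cC_m$, indexed by elements $m$ of $\cL$. The barycenter of $\cC_m$ is within $\eps\sqrt N$ of $m$. Two independent uniform points of $\cC_m$ satisfy $|R(\sigma,\sigma')-\ubq|\le\eps$ with probability at least $1-e^{-cN}$.
\item[(b)] If $\cC\subset S$ has $\mu(\cC)\ge e^{-cN}\mu(S)$ and its barycenter has squared norm at least $(\ubq-c)N$, then that barycenter is within $\eps\sqrt N$ of $\cL$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Sampling and volume]\label{thm:sample}
Let $(\kappa,\alpha)$ be admissible and $\eps>0$. There are $c>0$ and a randomized algorithm running in time $e^{\eps N}$ such that, w.h.p.\ over $A$, the law of its output is within total variation distance $e^{-cN}$ of the uniform measure on $S$. In the same time one can estimate $\mu(S)$ within a factor $1\pm e^{-cN}$, with failure probability at most $e^{-cN}$.
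\end{theorem}

A further rejection step samples from any prescribed cell $\cC_m$ in time $e^{O(\eps)N}$. So the barycenters of the true pure states can be computed, and the states can be sampled, in subexponential time.

Three limitations should be stated. Like the theorem of \cite{EAS}, our results take the absence of an overlap gap as a hypothesis. We do not prove that $\Lambda$ is nonempty, and numerical evidence \cite{AMZ} indicates that a gap does open in part of the phase diagram. We make no claim of polynomial running time. Finally, we do not show that the particular vector produced in \cite{EAS} is one of our barycenters.

The proof has three parts.

\emph{Every large set of solutions contains a tree.} This holds for any set that has nearly full volume and is determined by all but a few constraints. The SK model has Guerra's sum rule, but the perceptron has no convexity that would give one. We obtain a substitute by extracting a remainder term from Mourrat's contact-point argument \cite{Mou}, which was brought to the perceptron in \cite{OAI,CM}.

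\emph{Trees can be searched.} The nodes of such a tree nearly maximize a TAP free energy, in the spirit of Subag \cite{Sub} and Chen, Panchenko and Subag \cite{CPS}. Near-maximizers have small metric entropy, by a perturbation argument like those used for multiple peaks in \cite{DEZ}. Those close to a given point lie near a few low-dimensional affine spaces, which can be enumerated as in \cite{ABS}. We therefore keep a net of near-maximizers, extend it by one level, and prune it. Pruning prevents the costs of different levels from accumulating.

\emph{The search continues inside a state.} There the role of the ancestors is played by the posterior means of Eldan's stochastic localization \cite{Eld}, used for spin glass sampling in \cite{EMS}. Rejection sampling corrects the resulting proposal, as in \cite{LSS}.

\section{The Parisi variational formula}\label{sec:parisi}

Let $\cU$ be the set of nondecreasing right-continuous $\gamma:[0,1]\to[0,1]$ that equal $1$ near $1$. A \emph{potential} is an upper semicontinuous function $u:\R\to[-\infty,\infty)$ that is bounded above. Let $\Phi^u_\gamma$ solve
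\begin{equation}\label{eq:pde}
\partial_t\Phi+\tfrac12\big(\Phi''+\gamma(t)(\Phi')^2\big)=0,\qquad\Phi(1,\cdot)=u,
\end{equation}
where primes on $\Phi$ denote space derivatives. For a step function $\gamma$, the solution is given by the Cole--Hopf recursion. It increases with $u$ and $\gamma$, and is continuous along decreasing sequences of potentials. We write $\Phi_\gamma$ when $u$ is the \emph{hard} potential, equal to $0$ on $[\kappa,\infty)$ and $-\infty$ elsewhere. Put
\[\lambda_\gamma(t)=\int_t^1\gamma,\qquad\cE(\gamma)=\frac12\int_0^1\Big(\frac1{\lambda_\gamma(t)}-\frac1{1-t}\Big)\dd t,\qquad\mathsf P(\gamma)=\alpha\Phi_\gamma(0,0)+\cE(\gamma).\]
This is the functional of \cite{EAS}. Let $\Ps=\Ps(\alpha,\kappa)=\inf_\cU\mathsf P$ and $\alpha_{\rm SAT}(\kappa)=\sup\{\alpha:\Ps>-\infty\}$.

We use the following facts from \cite[Section 4]{EAS}. For $T<1$, the function $\Phi_\gamma$ is nonpositive, increasing and concave in $x$, and its space derivatives of order at least two are bounded on $[0,T]\times\R$. It and its derivatives depend continuously on $\gamma\in L^1$ among order parameters equal to $1$ on $[T,1]$. Let $\dd X_t=\gamma\Phi_\gamma'(t,X_t)\dd t+\dd B_t$ with $X_0=0$. Then $\Phi'_\gamma(t,X_t)$ is a martingale, and $\Gamma_\gamma(t)=\E\,\Phi_\gamma'(t,X_t)^2$ has derivative $\E\,\Phi''_\gamma(t,X_t)^2$. The first variation of $\Phi_\gamma(0,0)$ in a direction $\delta$ is $\frac12\int\delta\,\Gamma_\gamma$.

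The martingale property, the first variation and the continuity in $\gamma$ are standard for smooth bounded potentials and arbitrary distribution functions $\gamma$ on $[0,1]$; see \cite{JT}. Since $\Gamma_\gamma$ is nonnegative and nondecreasing, integrating by parts along a segment gives
\begin{equation}\label{eq:mono}
\lambda_{\gamma'}\le\lambda_\gamma\quad\Longrightarrow\quad\Phi^u_{\gamma'}(0,0)\le\Phi^u_\gamma(0,0).
\end{equation}
For the hard potential and distinct $\gamma,\gamma'\in\cU$ the inequality is strict, because $\Phi_\gamma''<0$ (Lemma~\ref{lem:V} below).

From now on $\gamma_*\in\cU$ is a minimizer of $\mathsf P$, and $\Phi,\lambda,\Gamma,X$ refer to it. Define
\[\tau(t)=\int_0^t\frac{\dd r}{\lambda(r)^2}-\alpha\Gamma(t).\]
The first variation of $\mathsf P$ at $\gamma_*$ is then $-\frac12\int\delta\,\tau$.

\begin{definition}\label{def:adm}
The pair $(\kappa,\alpha)$ is \emph{admissible} if $1<\alpha<\alpha_{\rm SAT}(\kappa)$ and there is a minimizer $\gamma_*\in\cU$ such that:
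\begin{enumerate}
\item[(i)] the support of $\dd\gamma_*$ is an interval $[\lbq,\ubq]$, possibly a single point;
\item[(ii)] $\tau$ is strictly increasing on $[\ubq,1)$.
\end{enumerate}
\end{definition}

The set $\Lambda$ of \cite{EAS} is defined by (i) with $\lbq<\ubq$. Under (i), $\tau=0$ on $[\lbq,\ubq]$ and $\lbq>0$. This is proved in \cite{EAS}; for a single point it follows by varying the position of the atom. Condition (ii) rules out a further instability inside a pure state. It is automatic near jamming.

\begin{proposition}\label{prop:jam}
There is a universal $c_0>0$ such that every $(\kappa,\alpha)\in\Lambda$ with $\alpha<\alpha_{\rm SAT}(\kappa)$ and $(1+\kappa^2)(1-\ubq)\le c_0$ is admissible.
\end{proposition}

We assume admissibility in the rest of the paper. Let $q:[0,\infty)\to[\ubq,1)$ be the inverse of $\tau$, and put $K(s)=\frac12\int_0^sq$. The next two statements and Proposition~\ref{prop:jam} are proved in Section~\ref{sec:var}.

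\begin{proposition}\label{prop:vol}
We have $N^{-1}\log\mu(S)\to\Ps$ in probability. Moreover $\tau(t)\to\infty$ as $t\to1$, and
\begin{equation}\label{eq:area}
\lim_{s\to\infty}\Big(\frac s2-\frac12\log(1+s)-K(s)\Big)=\Ps .
\end{equation}
\end{proposition}

\begin{lemma}\label{lem:V}
For every $\gamma\in\cU$ and $t<1$ we have $0<-\lambda_\gamma(t)\Phi_\gamma''(t,x)<1$. Define
\[V_t(h)=\inf_x\Big\{\Phi(t,x)+\frac{(h-x)^2}{2\lambda(t)}\Big\}.\]
Then $V_t=-\infty$ on $(-\infty,\kappa]$. On $(\kappa,\infty)$ it increases from $-\infty$ to $0$, with $V_t''<0$, and $V,V',V''$ are jointly continuous in $(t,h)$. The map $x\mapsto x+\lambda(t)\Phi'(t,x)$ is an increasing bijection onto $(\kappa,\infty)$. At $h=x+\lambda(t)\Phi'(t,x)$ the infimum is attained at $x$, and $V_t'(h)=\Phi'(t,x)$.
\end{lemma}

\section{The algorithm}\label{sec:alg}

\subsection{The TAP free energy}

For $\iota>0$, let $V^\iota_t$ equal $V_t$ on $[\kappa+\iota,\infty)$ and continue along the tangent line below $\kappa+\iota$. It is concave, Lipschitz and nonpositive, and it decreases to $V_t$ as $\iota\downarrow0$. Constants $C$ do not depend on $\iota$ unless indicated. Set
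\[\TAP_t(m)=\sum_{a\le M}V^\iota_t((Am)_a)+N\cE_t,\qquad\cE_t=\cE(\gamma_*)-\frac12\int_0^t\frac{\dd r}{\lambda(r)} .\]
Fix $T\in[\ubq,1)$ and a large constant $C_0=C_0(T)$. For $t\in[\lbq,T]$ and $y\in\R^N$, define
\begin{gather*}
\Psi_t(m;y)=\TAP_t(m)+\la y,m\ra-C_0N\big|\|m\|^2-t\big|,\qquad\Xi_t(y)=\max_{\|m\|^2\le2}\Psi_t(m;y),\\
\ell(t)=\Ps+\tfrac12\tau(t)+K(\tau(t)),\\
\cM_t(y,\eta)=\big\{m:\ \Psi_t(m;y)\ge(\ell(t)-\eta)N,\ \ \big|\|m\|^2-t\big|\le\eta\big\}.
\end{gather*}
Note that $\ell(t)=\Ps$ for $t\le\ubq$. We always work on the event $\|A\|_{\rm op}\le C$. For fixed $\iota$, the function $\Psi/N$ is then uniformly continuous in $(t,m,y)$ on bounded sets.

We write $\E_s$ for expectation over $y\sim N(0,sI_N)$, and $\Ent(\pi)=-\mathrm{KL}(\pi\,|\,\mu)$. The following three propositions are proved in Section~\ref{sec:interp}.

\begin{proposition}[Upper bounds]\label{prop:upper}
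Fix $s\ge0$ and $\eta>0$. For all small $\iota$, each of the following holds w.h.p.
\begin{enumerate}
\item[(a)] For given $t\in[\lbq,T]$ and $s\le\tau(T)+1$, we have $\E_se^{\Xi_t(y)}\le e^{(\Ps+s/2+\eta)N}$.
\item[(b)] For given $q(s)<t_-\le t_+<1$ and some $c=c(s,t_-,t_+)>0$,
\[\E_s\exp\max_{t_-\le\|m\|^2\le t_+}\big\{\TAP_{\|m\|^2}(m)+\la y,m\ra\big\}\le e^{(\Ps+s/2-c)N}.\]
\item[(c)] For some $b=b(s,\eta)\in(0,\eta)$,
\[\E_s\Big(\int_Se^{\la y,\sigma\ra}\dd\mu\Big)^{1-b}\le\exp\Big((1-b)N\big[\Ps+\tfrac s2-b(K(s)-\eta)\big]\Big).\]
\end{enumerate}
\end{proposition}

\begin{proposition}[Entropy around a barycenter]\label{prop:band}
For $T<1$ and $\iota,\eta>0$ there is $\theta>0$ such that the following holds w.h.p. Let $t\in[\lbq,T]$, and let $\pi$ be any probability measure on $S$ with $\iint(R-t)^2\dd\pi\dd\pi\le\theta$. Then its barycenter $m$ satisfies $\Ent(\pi)\le\TAP_t(m)+\eta N$. The same $\theta$ works if a fixed set of rows is deleted from $A$.
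\end{proposition}

Fix levels $\lbq=t_0<\dots<t_n=\ubq$. We say that $B\subset\bS$ \emph{carries a $\theta$-tree} if there are a random point $\sigma\in B$ and $\sigma$-fields $\mathcal F_0\subset\dots\subset\mathcal F_n$, on an auxiliary probability space, such that the conditional laws $\pi_j$ of $\sigma$ given $\mathcal F_j$ satisfy
\[\E\iint(R-t_j)^2\dd\pi_j\dd\pi_j\le\theta^2,\qquad\E\,\Ent(\pi_j)\ge(\Ps-\theta)N .\]

\begin{proposition}[Large sets contain trees]\label{prop:tree}
For every $\theta>0$ and all small $\delta>0$ there is $c>0$ with the following property. Let $A'$ be $A$ without its last $\lfloor\delta N\rfloor$ rows, and let $B\subset S(A')$ be a set determined by $A'$. Then w.h.p.\ either $B$ carries a $\theta$-tree, or $\mu(B\cap S)\le e^{(\Ps-c)N}$.
\end{proposition}

\subsection{Stage I: Computing the root}

This stage is a Gram--Schmidt version of the first stage in \cite{EAS}. In this subsection write $f=\Phi'(\lbq,\cdot)$, applied entrywise, and $\lambda=\lambda(\lbq)$. Start from a fixed unit vector $e_0$ and $m^0=\sqrt{\lbq N}e_0$. For $j=0,\dots,k$ do the following.
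\begin{itemize}
\item Let $g_j$ be the projection of $Ae_j$ orthogonal to $\phi_0,\dots,\phi_{j-1}$, and put $v^j=\sum_{i\le j}\la m^j,e_i\ra g_i$.
\item Let $\phi_j$ be the unit vector obtained by orthogonalizing $f(v^j)$ against $\phi_0,\dots,\phi_{j-1}$.
\item Let $z_j$ be the projection of $A^\top\phi_j$ orthogonal to $e_0,\dots,e_j$, and put $e_{j+1}=z_j/|z_j|$.
\item Let $m^{j+1}$ be $\sum_{i\le j}\la f(v^j),\phi_i\ra e_{i+1}$, rescaled to norm $\sqrt{\lbq N}$.
\end{itemize}

\begin{lemma}\label{lem:root}
For every $r>0$ there are $k$ and $\eta>0$ such that, for all small $\iota$, w.h.p.\ every $m\in\cM_{\lbq}(0,\eta)$ satisfies $\|m-m^k\|\le r$.
\end{lemma}

\begin{proof}
Let $\Theta(\rho)=\alpha\lambda^2\E f(Z)f(Z')$, where $Z,Z'$ are centered Gaussians with variance $\lbq$ and covariance $\rho$. This is a power series in $\rho$ with nonnegative coefficients. We have $\Theta(\lbq)=\lbq$ because $\tau(\lbq)=0$, and $\Theta'(\lbq)\le1$ because $\tau$ is nondecreasing on $[\lbq,1)$. Also $\Theta(0)>0$ because $f>0$. Hence $\rho<\Theta(\rho)\le\lbq$ on $[-\lbq,\lbq)$, and the iterates of $\Theta$ converge uniformly to $\lbq$. It therefore suffices to show that for fixed $k$, near-maximizers satisfy
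\begin{equation}\label{eq:rec}
R(m,m^{j+1})=\Theta\big(R(m,m^j)\big)+o(1),\qquad j<k.
\end{equation}
Here $o(1)$ vanishes as $N\to\infty$ and then $\eta,\iota\to0$.

We apply a Gaussian comparison after conditioning on the iterates, as in \cite{Cel}. Conditionally,
\[A=\sum_{j\le k}(g_je_j^\top+\phi_jz_j^\top)+P_\phi\tilde AP_e .\]
Here $\tilde A$ is an independent copy of $A$, and $P_\phi,P_e$ project off $\phi_0,\dots,\phi_k$ and $e_0,\dots,e_k$. Up to projections of bounded rank, the $g_j$ and $z_j$ are independent vectors with i.i.d.\ $N(0,1/N)$ entries.

Define $x_\iota$ by $x_\iota+\lambda f(x_\iota)=\kappa+\iota$, so that $x_\iota\to-\infty$ as $\iota\to0$. For every $x\in[x_\iota,\infty)^M$, tangent lines give
\[\sum_aV^\iota_{\lbq}((Am)_a)\le\sum_a\Big[\Phi(\lbq,x_a)-\frac\lambda2f(x_a)^2-x_af(x_a)\Big]+\la f(x),Am\ra .\]
Minimize over bounded $x$, and maximize over those $m$ with $|\|m\|^2-\lbq|\le\eta$ that violate \eqref{eq:rec} by a fixed amount. By Gordon's min--max inequality \cite{Gor,TOH}, at the cost of a factor $2$ in the upper tail probability, we may replace $\la P_\phi f(x),\tilde AP_em\ra$ by
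\[|P_em|\la g,P_\phi f(x)\ra+|P_\phi f(x)|\la z,P_em\ra ,\]
where $g,z$ are fresh vectors with i.i.d.\ $N(0,1/N)$ entries.

Now choose $x=v\vee x_\iota$, with $v=\sum_j\la m,e_j\ra g_j+|P_em|g$. The vectors $v$ and $v^j$ have bounded coefficients in a fixed finite Gaussian family. So, uniformly in $m$, their joint empirical laws are asymptotically Gaussian, with covariances $R(m,m^j)$. The bound becomes
\[N\alpha\Big(\Phi(0,0)-\frac\lambda2\Gamma(\lbq)\Big)+\la w,m\ra+o(1)N,\qquad w=\sum_j\la f(x),\phi_j\ra z_j+|P_\phi f(x)|P_ez .\]
We have $\|\lambda w\|^2=\alpha\lambda^2\Gamma(\lbq)+o(1)=\lbq+o(1)$. After adding $N\cE_{\lbq}$, the bound equals
\[N\Big(\Ps-\frac{\|m-\lambda w\|^2}{2\lambda}+o(1)\Big).\]
On the other hand, $R(\lambda w,m^{j+1})=\lambda^2\la f(x),f(v^j)\ra/N+o(1)=\Theta(R(m,m^j))+o(1)$. A violation of \eqref{eq:rec} thus keeps $\|m-\lambda w\|$ bounded below, and such an $m$ is not a near-maximizer.
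\end{proof}

\subsection{Stage II: Enumerating the tree}

Call $y$ \emph{$(\eta,s_0)$-regular at level $t$} if $\|y\|\le\tau(T)+2$ and
\[\Xi_t(y)\le(\ell(t)+\eta)N,\qquad\E\,\Xi_t(y+\sqrt{s_0}z)\le(\ell(t)+s_0)N,\qquad z\sim N(0,I_N).\]
For $t\le\ubq$, $s_0\le1$ and small $\iota$, the vector $y=0$ is regular w.h.p., by Proposition~\ref{prop:upper}(a) and Jensen's inequality. All distances below are measured in $\|\cdot\|$.

\begin{proposition}[One step of the search]\label{prop:step}
Fix $\eps>0$. For every small $r>0$ there are $s_0>\eta_0>0$ such that, for all small $\iota$, the following holds w.h.p. Let $t\in[\lbq,T]$, let $y$ be $(\eta_0,s_0)$-regular at level $t$, and let $\cL$ be a list of at most $e^{\eps N}$ vectors. In time $e^{10\eps N}$ one can compute a list $\cL'$ of at most $e^{\eps N}$ vectors such that every $m\in\cM_t(y,\eta_0)$ within $3r$ of $\cL$ is within $r$ of $\cL'$.
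\end{proposition}

We need a spectral estimate that is uniform over diagonal weights.

\begin{lemma}\label{lem:spec}
For $d,p>0$ there is $\varsigma>0$ such that the following holds w.h.p. Let $D$ be any diagonal matrix with entries in $\{0\}\cup[d,1/d]$, at least $(\alpha+1)N/2$ of them nonzero. Then every interval of length $2\varsigma$ contains at most $pN$ eigenvalues of $A^\top DA$.
\end{lemma}

\begin{proof}
For deterministic $D$, the subsequential limits of the spectral distribution are generalized Marchenko--Pastur laws. They have a density away from zero \cite{SC}. They have no mass near zero, since $A^\top DA$ dominates $d$ times a Wishart matrix of aspect ratio $(\alpha+1)/2>1$. By compactness, the expected number of eigenvalues in a short interval is at most $pN/2$, uniformly in $D$.

A compactly supported Lipschitz linear statistic of the eigenvalues is an $O(\sqrt N)$-Lipschitz function of $A$ in Frobenius norm. So it deviates by $pN/2$ with probability at most $e^{-cN^2}$. Take a union bound over a net of intervals and a sup-norm net of $e^{O(N)}$ matrices $D$.
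\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Put $s_0=c_1\eps r^2$ and $r'=\sqrt{s_0/(16C_0)}$, with $c_1$ a small absolute constant. The ratio $r'/r$ does not depend on $r$. Write $J(x)=\TAP_t(x)+\la y,x\ra$. For any $w$, the concave function
\[Q_w(x)=J(x)-C_0N\big|\|w\|^2-t+2R(w,x-w)\big|-C_0N\|x-w\|^2\]
satisfies $\Psi_t(x;y)-2C_0N\|x-w\|^2\le Q_w(x)\le\Psi_t(x;y)$.

\emph{Step 1: a nearby critical point.} Let $m\in\cM_t(y,\eta_0)$, and let $m_*$ maximize $Q_m(x)-|x-m|^2$ over $\|x\|^2\le2$. Regularity gives $\|m_*-m\|^2\le2\eta_0$. The first-order condition gives some $|\beta|\le2C_0$ with
\begin{equation}\label{eq:crit}
\big\|A^\top(V_t^\iota)'(Am_*)+y-\beta m_*\big\|\le C\sqrt{\eta_0}.
\end{equation}
Also $J(m_*)\ge-CN$. Since $V_t(\kappa+)=-\infty$ and $\|Am_*\|\le C$, for every $p>0$ there is $\xi>0$ such that, when $\iota\le\xi$, at most $pN$ entries of $Am_*$ lie outside $[\kappa+2\xi,1/\xi]$.

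\emph{Step 2: candidates.} Let $w\in\cL$ satisfy $\|m-w\|\le3r$, and put $e=m_*-w$, so that $\|e\|\le4r$. For $\xi'\le\xi$, let $I$ consist of the exceptional rows of Step 1 and the rows with $|(Ae)_a|>\xi'$. Then $|I|\le(p+Cr^2/\xi'^2)N$.

Let $D$ be diagonal, with entries $-V_t''((Aw)_a)$ off $I$ and zero on $I$. Off $I$ we can linearize $V_t'$ on the compact interval $[\kappa+\xi,1+1/\xi]$. Then \eqref{eq:crit} becomes
\[(A^\top DA+\beta)e=b+A^\top\nu+\mathrm{err},\qquad\|\mathrm{err}\|\le C\omega(\xi')r+C\sqrt{\eta_0}.\]
Here $b$ is computed from $(w,y,\beta,I)$, the unknown vector $\nu$ is supported on $I$, and $\omega$ is a modulus of continuity of $V_t''$ on that interval. We may round $\beta$ to a grid of mesh $\sqrt{\eta_0}$.

Invert $A^\top DA+\beta$ on its eigenvalues outside $[-\varsigma,\varsigma]$. By Lemma~\ref{lem:spec}, $e$ lies within $\|\mathrm{err}\|/\varsigma$ of an affine space of dimension at most $pN+|I|$. This space is determined by $(w,\beta,I)$.

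Choose the parameters in the following order.
\begin{enumerate}
\item Take $p<(\alpha-1)/4$ so small that the number of sets $I$ with $|I|\le2pN$, and the size $(Cr/r')^{3pN}$ of an $r'/2$-net of a ball of radius $5r$ in dimension $3pN$, are both at most $e^{\eps N}$.
\item This fixes $\xi$, and then $\varsigma$.
\item Take $\xi'$ with $C\omega(\xi')r/\varsigma\le r'/4$. This choice does not depend on $r$.
\item Take $r$ with $Cr^2/\xi'^2\le p$, and finally take $\eta_0\le s_0/2$ small.
\end{enumerate}
Enumerating $w$, $\beta$, $I$ and the nets yields at most $e^{4\eps N}$ candidates. One of them, say $w'$, is within $2r'$ of $m$.

\emph{Step 3: pruning.} For each candidate $w'$, maximize $Q_{w'}$ over the ball of radius $2r'$ around $w'$. This is a convex program. Keep the maximizer $x$ if $\|x\|^2\le2$ and $\Psi_t(x;y)\ge(\ell(t)-s_0)N$. If $w'$ is within $2r'$ of $m$, then $x$ is kept, because $\eta_0+8C_0r'^2\le s_0$. It also satisfies $\|x-m\|\le4r'\le r/2$.

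Let $\cL'$ be a maximal $r/2$-separated subset of the points kept. If $|\cL'|>e^{\eps N}$, Sudakov's minoration gives
\[\E\,\Xi_t(y+\sqrt{s_0}z)\ge(\ell(t)-s_0)N+c\,r\sqrt{s_0\eps}\,N .\]
For small $c_1$ this contradicts regularity.
\end{proof}

We can now show that the search misses almost nothing.

\begin{proposition}\label{prop:cover}
For every $\eps>0$ there are $c>0$ and an algorithm running in time $e^{\eps N}$ that w.h.p.\ outputs a list $\cL$ of vectors with $\|m\|^2=\ubq$ and
\[\mu\Big\{\sigma\in S:\ \max_{m\in\cL}R(\sigma,m)<\ubq-\eps\Big\}\le e^{(\Ps-c)N}.\]
\end{proposition}

\begin{proof}
Take $T=\ubq$, a small $r$, and levels $t_j$ with spacing at most $r^2$. Start from $\cL_0=\{m^k\}$. Apply Proposition~\ref{prop:step}, with $y=0$ and with $\eps/20$ in place of $\eps$, at the levels $t_1,\dots,t_n$ in turn. Output the last list, normalized. Let $\eta\le\eta_0$ be small enough for Lemma~\ref{lem:root}, and fix $\iota$.

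An \emph{$\eta$-chain} for $\sigma$ is a sequence $m_j\in\cM_{t_j}(0,\eta)$, $0\le j\le n$, with $\|m_j-m_{j-1}\|\le2r$ and $R(\sigma,m_n)\ge\ubq-r$. By Lemma~\ref{lem:root} and induction, each $m_j$ in a chain is within $r$ of $\cL_j$. So every $\sigma$ that has a chain is covered, provided $r$ is small.

Let $B$ be the set of $\sigma\in S(A')$ that have no $\eta/2$-chain with respect to $A'$. Deleting $\lfloor\delta N\rfloor$ rows changes $\Psi_t$ by at most $C(\iota)\sqrt\delta N$. For small $\delta$, every $\sigma\in S\setminus B$ therefore has an $\eta$-chain with respect to $A$. By Proposition~\ref{prop:tree}, it remains to show that for small $\theta$ and $\delta$, w.h.p.\ $B$ carries no $\theta$-tree.

Suppose that it does, and let $m_j$ be the barycenter of $\pi_j$. If $\Sigma_j$ is the covariance matrix of $\pi_j$, then
\begin{equation}\label{eq:var}
\iint(R-t)^2\dd\pi_j\dd\pi_j=(\|m_j\|^2-t)^2+\frac{2\la m_j,\Sigma_jm_j\ra+\|\Sigma_j\|_F^2}{N^2}.
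\end{equation}
Hence $\|m_j\|^2$, $R(m_j,\sigma)$ and $R(m_j,m_{j+1})$ are all within $O(\theta)$ of $t_j$ in $L^2$. In particular $\|m_{j+1}-m_j\|^2$ is close to $t_{j+1}-t_j\le r^2$.

Next, $\Ent(\pi_j)\le\log\mu(S(A'))\le(\Ps+C\delta)N$ w.h.p., by Proposition~\ref{prop:interp} below. The mean of $\Ent(\pi_j)$ is at least $(\Ps-\theta)N$. So $\Ent(\pi_j)\ge(\Ps-\eta/8)N$ with probability close to one. Proposition~\ref{prop:band} for $A'$ now shows that $(m_j)$ is an $\eta/2$-chain for $\sigma$ with positive probability. This contradicts $\sigma\in B$.
\end{proof}

\subsection{Stage III: Sampling inside the pure states}

For $\cC\subset S$, let $\sigma$ be uniform on $\cC$, and let $W$ be an independent Brownian motion in $\R^N$. Put $y_s=s\sigma+W_s$ and $m_s=\E[\sigma\,|\,y_s]$. The next lemma says that this process looks the same for all sets of nearly full volume.

\begin{lemma}\label{lem:loc}
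Fix $t\in(\ubq,T]$, $s=\tau(t)$ and $0<\eta<s_0\le1$. For every small $\iota$ there is $c>0$ such that the following holds w.h.p. For every $\cC\subset S$ with $\mu(\cC)\ge e^{(\Ps-c)N}$, with probability at least $1-\eta$,
\[m_s\in\cM_t(y_s,\eta),\qquad|R(\sigma,m_s)-t|\le\eta,\qquad y_s\text{ is }(\eta,s_0)\text{-regular at level }t .\]
\end{lemma}

\begin{proof}
By a diagonal argument, it suffices to consider a deterministic sequence of matrices and sets with $\log\mu(\cC)\ge(\Ps-o(1))N$. We may assume that along this sequence Propositions~\ref{prop:upper} and~\ref{prop:band} hold for a countable dense set of parameters, including those of the statement. The left sides in Proposition~\ref{prop:upper}(b) increase with $s$, so that bound then holds for all $s$. We may also pass to subsequences.

Let $\pi_s$ be the posterior law of $\sigma$, with covariance $\Sigma_s$. Let $L_s$ be the density of $y_s$ with respect to $N(0,sI_N)$. Then
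\begin{equation}\label{eq:post}
\Ent(\pi_s)+\la y_s,m_s\ra=\log\int_\cC e^{\la y_s,\sigma\ra}\dd\mu=\log L_s+\frac{sN}2+\log\mu(\cC).
\end{equation}
For any $Y\ge0$ we have $\E[Y(y_s)/L_s]\le\E_sY$. Consequently,
\begin{equation}\label{eq:markov}
\log Y(y_s)\le\log L_s+\log\E_sY+o(N)\quad\text{in probability}.
\end{equation}
With $\tilde W$ the innovation Brownian motion, the standard identities of stochastic localization are
\[\dd m_s=\Sigma_s\dd\tilde W_s,\qquad\dd\log L_s=\tfrac12|m_s|^2\dd s+\la m_s,\dd\tilde W_s\ra .\]
The first gives $\int_0^\infty\E\|\Sigma_s\|_F^2\dd s\le N$. So along a subsequence, almost every $s$ is \emph{good}, meaning that $\|\Sigma_s\|_F/N\to0$ in probability. By \eqref{eq:var}, at a good time the overlap under $\pi_s$ concentrates at $\|m_s\|^2$.

\emph{Upper bound on $\|m_s\|$.} Let $s$ be good. By \eqref{eq:post}, and \eqref{eq:markov} with $Y=1$, we have $\Ent(\pi_s)\ge-CN$. Since $\Ent(\pi_s)\le\frac N2\log(1-\|m_s\|^2)+o(N)$, it follows that $\|m_s\|^2\le t_+$ for some constant $t_+<1$.

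Suppose that $\|m_s\|^2\ge t_->q(s)$. Proposition~\ref{prop:band} and \eqref{eq:post} give
\[\TAP_{\|m_s\|^2}(m_s)+\la y_s,m_s\ra\ge\log L_s+(\Ps+s/2-o(1))N .\]
By Proposition~\ref{prop:upper}(b) and \eqref{eq:markov}, this has vanishing probability. Thus $\|m_s\|^2\le q(s)+o(1)$ in probability.

\emph{Lower bound.} For any fixed $\eta'>0$, Jensen's inequality, \eqref{eq:post} and Proposition~\ref{prop:upper}(c) give
\[\frac N2\int_0^s\E\|m_r\|^2\dd r=\E\log L_s\ge-\frac1b\log\E_sL_s^{1-b}\ge(1-b)(K(s)-\eta'-o(1))N .\]
Since $K(s)=\frac12\int_0^sq$, the two bounds force $\|m_s\|^2\to q(s)$ in $L^1(\dd s\otimes\mathbb P)$ on bounded intervals. The process $m_s$ is a martingale and $q$ is continuous. Therefore, for all $0<s\le s'$,
\[\E\|m_{s'}-m_s\|^2\to q(s')-q(s),\qquad\|m_s\|^2\to q(s),\qquad N^{-1}\log L_s\to K(s),\]
the last two in probability.

\emph{Conclusion.} At a good time $s'$ we have $R(\sigma,m_{s'})\to q(s')$. Proposition~\ref{prop:band} and \eqref{eq:post} also give $\Psi_{q(s')}(m_{s'};y_{s'})\ge(\ell(q(s'))-o(1))N$. Letting good times approach $s$ proves the first two claims. For regularity, apply \eqref{eq:markov} and Proposition~\ref{prop:upper}(a) to $Y(y)=e^{\Xi_t(y)}$ and to $Y(y)=\E_ze^{\Xi_t(y+\sqrt{s_0}z)}$.
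\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:states}]
The barycenter of $\cC$ has squared norm at most $N\E\|m_s\|^2$. Apply Lemma~\ref{lem:loc} with $t$ close to $\ubq$. It gives $c_1>0$ such that every $\cC\subset S$ with $\mu(\cC)\ge e^{(\Ps-c_1)N}$ has a barycenter of squared norm at most $(\ubq+\eps^2)N$. Call such sets \emph{large}.

Run Proposition~\ref{prop:cover} with parameter $\min(\eps^2,c_1/4)$. Assign each covered $\sigma\in S$ to the element $m\in\cL$ that maximizes $R(\sigma,m)$, and let $\cC_m$ be the resulting cell. Every large subset of $\cC_m$ has its barycenter within
\[\big(\ubq+\eps^2-2(\ubq-\eps^2)+\ubq\big)^{1/2}<2\eps\]
of $m$. Keep the cells of measure at least $e^{(\Ps-c_1/2)N}$. By Proposition~\ref{prop:vol}, what is discarded is an exponentially small fraction of $S$.

For $\|v\|\le1$, the set $\{\sigma\in\cC_m:R(\sigma-m,v)>2\eps\}$ cannot be large. So it has relative measure at most $e^{-c_1N/2}$ in a kept cell. Taking $v=\pm\sigma'$ and $v=\pm m$ shows that $|R(\sigma,\sigma')-\ubq|\le4\eps$, outside an exponentially small probability.

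For (b), take $c$ small. All but an exponentially small fraction of $\cC$ then lies in large intersections $\cC\cap\cC_m$. So the barycenter of $\cC$ is within $2\eps$ of a convex combination $\bar m=\sum p_mm$ of elements of $\cL$. Now $\sum p_m\|m-\bar m\|^2=\ubq-\|\bar m\|^2\le c+4\eps$, so some $m$ is within $O(\sqrt\eps)$ of the barycenter. Replacing $\eps$ by a smaller number completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
We prove the theorem with running time $e^{C\eps N}$, for an absolute constant $C$.

\emph{Parameters.} Choose $T$ so that $s_*=\tau(T)$ achieves the limit \eqref{eq:area} within $\eps$. Choose a \emph{coarse} partition $\ubq=t^0<\dots<t^p=T$ of mesh at most $\eps/s_*$, and put $s^i=\tau(t^i)$ and $\eps'=\eps/p$. Take $r\le\eps/s_*$ small enough for Proposition~\ref{prop:step} with parameter $\eps'$. Refine the coarse partition to a \emph{fine} one, $(t_j)$, of mesh at most $r^2$.

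Apply Lemma~\ref{lem:loc} at each fine level $t_j>\ubq$, with $\eta\le\eta_0$ very small in terms of $r$ and the number of levels. This fixes $\iota$ and a constant $c_1$. Finally, let $\cL_0$ be the list from Proposition~\ref{prop:cover} with parameter $\min(\eps',r^2,c_1/2)$.

\emph{The proposal.} We generate a path $y=(y_{\tau(t_j)})_j$ from $y_0=0$. At each fine level we update the list by Proposition~\ref{prop:step}, using the current value of $y$. If the time or size bound of that proposition fails, we replace the list by $\{0\}$. At each coarse time $s^i$ we pick a uniform element $\hat m$ of the current list $\cL^i$. We then run $y$ as a Brownian motion with drift $\hat m$ until time $s^{i+1}$. At the end we draw $\sigma\in\bS$ with density proportional to $e^{\la y_{s_*},\sigma\ra}$.

Let $P(\dd y\,|\,\sigma)$ be the law of the path $s\sigma+W_s$. The proposal has density $\varrho(y)=\hat L(y)/L^\circ(y)$ with respect to $\mu(\dd\sigma)P(\dd y\,|\,\sigma)$, where
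\[\hat L=\prod_{i<p}\frac1{|\cL^i|}\sum_{\hat m\in\cL^i}e^{\la\hat m,\,y_{s^{i+1}}-y_{s^i}\ra-(s^{i+1}-s^i)|\hat m|^2/2},\qquad L^\circ=\int e^{\la y_{s_*},\sigma\ra-s_*N/2}\dd\mu .\]
This density can be computed in time $e^{C\eps N}$. For a large absolute constant $C_1$, put
\[\varrho_0=e^{-(\Ps+C_1\eps)N},\qquad w(\sigma)=\int\min\{1,\varrho(y)/\varrho_0\}\,P(\dd y\,|\,\sigma).\]

\emph{Claim.} For some $c>0$, w.h.p.\ the set $B=\{\sigma\in S:w(\sigma)<1/2\}$ has $\mu(B)\le e^{(\Ps-c)N}$.

Suppose not, with $c$ small. By Proposition~\ref{prop:cover} and the pigeonhole principle, there are $\hat m^0\in\cL_0$ and $\cC\subset B$ with $\mu(\cC)\ge e^{(\Ps-c_1)N}$ and $R(\sigma,\hat m^0)\ge\ubq-r^2$ on $\cC$. Run the localization process from $\cC$. With probability at least $0.9$, the conclusions of Lemma~\ref{lem:loc} hold at all fine levels, and consecutive posterior means are within $2r$ of each other. For the last point, use that $R(m_s,m_{s'})=\E[R(m_s,\sigma)\,|\,y_r,r\le s']$ for $s<s'$.

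The first posterior mean is within $3r$ of $\hat m^0$. By induction and Proposition~\ref{prop:step}, each posterior mean is within $r$ of the current list. For $i\ge1$, let $\hat m^i$ be the element of $\cL^i$ nearest to $m_{s^i}$. Then $R(\hat m^i,\sigma)\ge t^i-Cr$ and $\|\hat m^i\|^2\le t^i+Cr$. Since $\hat m^i$ is adapted, $\la\hat m^i,W_{s^{i+1}}-W_{s^i}\ra=o(N)$ in probability. Keeping one term in each factor of $\hat L$,
\[\frac1N\log\hat L\ge\frac12\sum_i(s^{i+1}-s^i)t^i-Crs_*-p\eps'-o(1)\ge K(s_*)-C\eps .\]
Since $\|y_{s_*}\|^2\to s_*^2+s_*$, Laplace's method gives $N^{-1}\log L^\circ\to s_*/2-\frac12\log(1+s_*)$. By the choice of $T$, we get $\varrho\ge\varrho_0$ with probability at least $3/4$. So the average of $w$ over $\cC$ is at least $3/4$, contradicting $\cC\subset B$. This proves the claim.

\emph{Rejection.} Draw $(\sigma,y)$ from the proposal and reject unless $\sigma\in S$. Retain the pair with probability $\min\{1,\varrho_0/\varrho(y)\}$. A retained $\sigma$ has sub-probability density $\varrho_0w(\sigma)\mathbf 1_S(\sigma)$ with respect to $\mu$.

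Estimate $w(\sigma)$ by an average $\hat w$ over $e^{\eps N}$ independent paths from $P(\cdot\,|\,\sigma)$, and accept with probability $\min\{1,1/(4\hat w)\}$. An accepted point has sub-probability density $\frac14\varrho_0(1+O(e^{-\eps N/3}))$ on $S\setminus B$, and at most $\varrho_0$ on $B$. By the claim and Proposition~\ref{prop:vol}, its law is exponentially close to uniform on $S$.

The acceptance probability is $\frac14\varrho_0\mu(S)$ up to an exponentially small relative error, and it is at least $e^{-(C_1+1)\eps N}$. So $e^{(C_1+2)\eps N}$ trials produce a sample, and their acceptance frequency estimates $\mu(S)$.
\end{proof}

\section{An interpolation bound with a remainder}\label{sec:interp}

\subsection{Contact points}

The method of this subsection is due to Mourrat \cite{Mou}; for perceptron upper bounds see \cite{OAI,CM}. We give the proof because we need an arbitrary base measure, several types of constraints, and the remainder in \eqref{eq:rem}.

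Fix $0=\zeta_0<\dots<\zeta_{k+1}=1$ and $0\le q_0\le\dots\le q_k<1$. Let $\gamma\in\cU$ be the distribution function with mass $w_j=\zeta_{j+1}-\zeta_j$ at $q_j$. Let $(v_\omega)_{\omega\in\mathbb N^k}$ be the weights of a Ruelle cascade with parameters $\zeta_1,\dots,\zeta_k$. For $0\le h_0\le\dots\le h_k$, let $z_\omega\in\R^N$ have i.i.d.\ Gaussian coordinates with covariance $h_{\omega\wedge\omega'}$. Put $\la h,q\ra=\sum_jw_jh_jq_j$.

Let $u_1,\dots,u_n$ be bounded smooth potentials with bounded derivatives, and let $\alpha_i\ge0$. Let $U_t(\sigma)$ be the sum, over $i$, of $\mathrm{Poisson}(t\alpha_iN)$ independent terms $u_i(\la g,\sigma\ra/\sqrt N)$, with $g\sim N(0,I_N)$. Let $H_x=N^{3/8}\sum_{p\ge1}2^{-p}x_pH_p$, where $x_p\in[0,2]$ and the $H_p$ are independent Gaussian processes with covariance $R^p$. For a finite nonzero measure $\nu=\nu_N$ on $\bS$, and constants $b\ge0$ and $\vartheta\in\R$, define
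\begin{align*}
F(t,h,x)&=\frac1N\E\log\sum_\omega v_\omega\int e^{U_t(\sigma)+\la z_\omega,\sigma\ra-Nh_k/2+H_x(\sigma)}\dd\nu(\sigma),\\
D(t,h,x)&=F(t,h,x)+\tfrac12\la h,q\ra-bh_k-\vartheta t-N^{-1/8}\sum_p2^{-p}(x_p-1)^2 .
\end{align*}
The term $H_x$ changes $F$ by $O(N^{-1/4})$. Put $\Delta_j=h_j-h_{j-1}$, with $\Delta_0=h_0$. The cascade recursion and the Lipschitz bound in $z$ give
\[F+\tfrac12\la h,q\ra\le\frac1N\log\nu(\bS)+C+\sum_j\Big(\sqrt{\Delta_j}-\tfrac12(1-q_k)(1-\zeta_j)\Delta_j\Big).\]
Hence $D$ attains its maximum over $t\in[0,1]$, $h$ and $x$, with $h$ in a compact set that does not depend on $N$ or $\nu$.

Let $\la\cdot\ra$ denote the Gibbs measure at a maximizer. For two replicas, write $R$ for their overlap and $J=\omega\wedge\omega'$. By invariance of the cascade, $J=j$ has probability $w_j$ under $\E\la\cdot\ra$.

\begin{lemma}\label{lem:contact}
Suppose that the maximizer has $t>0$ along a subsequence. Along a further subsequence, the law of $R$ converges to a law on $[0,1]$ whose distribution function $\gamma'$ satisfies
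\begin{equation}\label{eq:rem}
\lambda_{\gamma'}\le\lambda_\gamma+2b,\qquad\sum_i\alpha_i\Phi^{u_i}_{\gamma'}(0,0)\ge\vartheta,\qquad\limsup\E\la(R-q_J)^2\ra\le2\int_0^1(\lambda_\gamma-\lambda_{\gamma'})+4b .
\end{equation}
\end{lemma}

\begin{proof}
Comparison with $x\equiv1$ shows that $x_p\to1$ for each $p$. By maximality, the second differences of $F$ in $x_p$ at scale $\epsilon$ are $O(N^{-1/8}\epsilon^2)$. In particular $\E\la(H_p-\la H_p\ra)^2\ra=O(N^{1/8})$.

The random free energy is convex in $x_p$, and its variance is $O(1/N)$, by the usual Gaussian, bounded-difference and cascade estimates \cite{Mou,Pan}. Comparing its derivative with difference quotients at scale $\epsilon=N^{-3/16}$ gives $\E|\la H_p\ra-\E\la H_p\ra|=O(N^{5/16})$. Thus $\E\la|H_p-\E\la H_p\ra|\ra=o(N^{3/8})$, and Gaussian integration by parts yields the Ghirlanda--Guerra identities for $R$ in the limit.

By Talagrand's positivity principle and Panchenko's ultrametricity theorem \cite[Chapter 2]{Pan}, a limiting overlap array is nonnegative. It is also the Ruelle cascade array determined by its one-overlap law $\gamma'$. The quantity $\E\log\la e^{u_i(\la g,\sigma\ra/\sqrt N)}\ra$, with $g$ fresh, is a continuous functional of the law of the array. So it converges to $\Phi^{u_i}_{\gamma'}(0,0)$. Now
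\[\partial_tF=\sum_i\alpha_i\E\log\la e^{u_i(\la g,\sigma\ra/\sqrt N)}\ra ,\]
and $\partial_tD\ge0$ because $t>0$. This proves the second inequality in \eqref{eq:rem}.

It is always permissible to increase $h_j,\dots,h_k$ by a common amount. Maximality and integration by parts therefore give
\begin{equation}\label{eq:tail}
\E\la R\mathbf 1_{J\ge j}\ra\ge\E[q_J\mathbf 1_{J\ge j}]-2b,\qquad0\le j\le k .
\end{equation}
Choose $j$ so that $\{J\ge j\}=\{q_J>r\}$. Then $\E\la(R-r)_+\ra\ge\E(q_J-r)_+-2b$. Since $\E(q_J-r)_+=1-r-\lambda_\gamma(r)$, and likewise for $\gamma'$, this is the first inequality.

Finally, sum \eqref{eq:tail} with weights $q_j-q_{j-1}$, where $q_{-1}=0$. This gives $\E\la Rq_J\ra\ge\E q_J^2-2b$. Hence $\E\la(R-q_J)^2\ra\le\E\la R^2\ra-\E q_J^2+4b$, which converges to the last bound in \eqref{eq:rem}.
\end{proof}

\begin{proposition}\label{prop:interp}
For $\nu=\mu$, uniformly in $h$,
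\begin{equation}\label{eq:enriched}
F(1,h,1)+\tfrac12\la h,q\ra\le\sum_i\alpha_i\Phi^{u_i}_\gamma(0,0)+\cE(\gamma)+o(1).
\end{equation}
Consequently, let the rows of $A$ carry potentials $u_a$ from a fixed finite family, and let $\gamma\in\cU$ be a step function. For $\zeta\in(0,1)$, $s\ge0$ and $\eta>0$, w.h.p.
\begin{equation}\label{eq:field}
\frac1{\zeta N}\log\E_s\Big(\int e^{\sum_au_a((A\sigma)_a)+\la y,\sigma\ra}\dd\mu\Big)^\zeta\le\frac1N\sum_a\Phi^{u_a}_\gamma(0,0)+\cE(\gamma)+\frac s2\int_0^1(\gamma\vee\zeta)+\eta .
\end{equation}
For smooth bounded potentials this also holds in expectation.
\end{proposition}

\begin{proof}
Take $b=0$ and any $\vartheta>\sum_i\alpha_i\Phi_\gamma^{u_i}(0,0)$. By \eqref{eq:mono} and Lemma~\ref{lem:contact}, the maximizer has $t=0$ for large $N$. So it suffices to prove \eqref{eq:enriched} when there are no constraints.

For $B\ge1$, comparison with the Gaussian measure $N(0,I_N/B)$ gives
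\[\log\int e^{\la z,\sigma\ra}\dd\mu\le\frac N2(B-1-\log B)+\frac{|z|^2}{2B}+o(N).\]
Write $\lambda_j=\lambda_\gamma(q_j)$. Put $B_0=1/\lambda_0$ and $B_j=B_{j-1}+\zeta_j\Delta_j$, and take $B=B_k$. Integrating the fields one level at a time,
\[2F(0,h,1)+h_k\le B_k-1-\log B_k+\sum_{j\ge1}\frac1{\zeta_j}\log\frac{B_j}{B_{j-1}}+\frac{h_0}{B_0}+o(1).\]
Also
\[2\cE(\gamma)=\frac{q_0}{\lambda_0}+\sum_{j\ge1}\frac1{\zeta_j}\log\frac{\lambda_{j-1}}{\lambda_j}+\log\lambda_k .\]
Let $Y_j=B_j\lambda_j$, so that $Y_0=1$ and $(Y_j-Y_{j-1})/\zeta_j=\Delta_j\lambda_j-B_{j-1}(q_j-q_{j-1})$. Using $\lambda_j=1-\zeta_jq_j-\sum_{i\ge j}w_iq_i$ and summing by parts,
\[Y_k-\sum_{j\ge1}\frac{Y_j-Y_{j-1}}{\zeta_j}=B_k-h_k+\la h,q\ra+\frac{h_0}{B_0}-\frac{q_0}{\lambda_0}.\]
Combining the last three displays,
\[2F(0,h,1)+\la h,q\ra-2\cE(\gamma)\le-\sum_{j=1}^k\Big(\frac1{\zeta_j}-\frac1{\zeta_{j+1}}\Big)(Y_j-1-\log Y_j)+o(1)\le o(1).\]
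This proves \eqref{eq:enriched}.

For \eqref{eq:field}, insert $\zeta$ among the cascade parameters, say $\zeta=\zeta_i$, and take $h_j=s\mathbf 1_{j\ge i}$. Then $s-\la h,q\ra=s\int(\gamma\vee\zeta)$. For bounded potentials, removing the Poisson randomization costs $o(1)$, and the left side concentrates by bounded differences. A general potential is a decreasing limit of smooth bounded ones.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tree}}

Write $\Phi_*=\Phi(0,0)<0$. We first make \eqref{eq:mono} quantitative.

\emph{Claim.} For every $\theta'>0$ there are $b\in(0,\theta')$, $c_1>0$, and a smooth bounded potential $u\le0$ above the hard one, such that
\begin{equation}\label{eq:strict}
\lambda_{\gamma'}\le\lambda+3b\quad\text{and}\quad\Phi^u_{\gamma'}(0,0)\ge\Phi_*-c_1\quad\Longrightarrow\quad\|\lambda_{\gamma'}-\lambda\|_{L^1}\le\theta' .
\end{equation}
If this failed, let $u$ decrease to the hard potential and let $b,c_1\to0$. Compactness would give $\gamma'\ne\gamma_*$ with $\lambda_{\gamma'}\le\lambda$ and $\Phi^u_{\gamma'}(0,0)\ge\Phi_*$ for every $u$ in the sequence. For small $\epsilon$, the concave function $\min(\lambda,\lambda_{\gamma'}+\epsilon)$ equals $\lambda_{\gamma''}$ for some $\gamma''\in\cU$ with $\gamma''\ne\gamma_*$. By \eqref{eq:mono}, $\Phi^u_{\gamma''}(0,0)\ge\Phi_*$. Passing to the limit in $u$ gives $\Phi_{\gamma''}(0,0)\ge\Phi_*$. This contradicts the strict form of \eqref{eq:mono}, and proves the claim.

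We may assume that $\theta$ is smaller than the spacing of the levels. By Definition~\ref{def:adm}(i), each interval $(t_j-\theta/2,t_j+\theta/2)$ has $\dd\gamma_*$-mass at least $2w$, for some $w>0$. Take $\theta'=w\theta^2/100$, and fix $b,c_1,u$ as in the claim. Let $\delta>0$ be small, and put $c=\delta c_1/4$.

Choose a step function $\gamma$ close to $\gamma_*$ such that $\|\lambda_\gamma-\lambda\|_\infty\le b$ and each of the above intervals has mass at least $w$. Also require
\[(\alpha-\delta)\Phi_\gamma(0,0)+\cE(\gamma)<\Ps-\delta\Phi_*+c .\]
Define $F$ and $D$ conditionally on $A'$. Use the base measure $\nu=\mu|_B$, the single potential $u$ with density $\delta$, and $\vartheta=\delta(\Phi_*-c_1)$.

Since $B\subset S(A')$, we can bound $F(0,h,1)$ by the corresponding quantity for $A'$ with a smooth majorant of the hard potential. That quantity concentrates, and it is uniformly continuous in $h$ on the relevant compact set. So \eqref{eq:enriched} shows that w.h.p.\ over $A'$, for all such $h$,
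\begin{equation}\label{eq:start}
F(0,h,1)+\tfrac12\la h,q\ra\le\Ps-\delta\Phi_*+c .
\end{equation}

Consider a subsequence of matrices $A'$ satisfying \eqref{eq:start}, for which $\mu(B\cap S)>e^{(\Ps-c)N}$ with conditional probability bounded below. It suffices to show that $B$ carries a $\theta$-tree along a further subsequence. Since $u$ lies above the hard potential, bounded differences give $F(1,0,1)\ge\Ps-c-o(1)$. Hence
\[D(1,0,1)\ge\Ps-\delta\Phi_*+3c-o(1).\]
By \eqref{eq:start}, the maximizer has $t>0$. Since $u\le0$, $F$ is nonincreasing in $t$, and the same two bounds show that $bh_k\le C\delta$ at the maximizer. Lemma~\ref{lem:contact} and \eqref{eq:strict} now give $\E\la(R-q_J)^2\ra\le10\theta'$. So for each $j$ there is an index $i_j$ with
\[|q_{i_j}-t_j|<\theta/2,\qquad\E\la(R-q_{i_j})^2\,|\,J=i_j\ra\le\theta^2/10 .\]

We use the standard description of replicas under a cascade \cite[Chapter 4]{Pan}. Let $z^0,\dots,z^k$ be the successive increments of the field, and let $X_0,\dots,X_k$ be the values in the cascade recursion. Tilt the conditional law of each $z^i$ by $e^{\zeta_i(X_i-X_{i-1})}$, and draw $\sigma$ from the Gibbs measure on $B$ with field $z=\sum_iz^i$. Conditionally on $J=i$, two replicas have the law of two such draws that share $U_t,H_x,z^0,\dots,z^i$ and are otherwise independent.

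Let $\mathcal F_j$ be generated by $U_t,H_x,z^0,\dots,z^{i_j}$. The overlap condition for a tree then holds.

It remains to check the entropy condition. Under the tilt, $z$ is a Brownian motion run for time $h_k$, plus a drift of norm at most $\sqrt N$. So $\E\|z\|\le\sqrt{h_k}+h_k$. The final Gibbs measure has entropy at least
\[\log\mu(B)-2\sup_\sigma|U_t(\sigma)+\la z,\sigma\ra+H_x(\sigma)| .\]
The mean of this quantity is at least $(\Ps-c-C(u,b)\sqrt\delta)N$, which exceeds $(\Ps-\theta)N$ for small $\delta$. Concavity of entropy transfers the bound to each $\pi_j$.\qed

\subsection{Proof of Proposition~\ref{prop:band}}

We obtain uniformity in the barycenter from improved concentration, following an idea of Subag \cite{Sub}. By uniform continuity we may fix $t$. We write $\theta^2$ in place of $\theta$. By \eqref{eq:var}, $|\|m\|^2-t|\le\theta$, and the covariance of $\pi$ has Frobenius norm at most $\theta N$.

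Choose a fine finite grid in $(\kappa,\infty)$ that reaches far to the right. For a grid point $h$, put $\nu=V_t'(h)>0$ and define the potential
\[u_h(z)=\begin{cases}-\nu z&\text{if }z\ge\kappa-h,\\-\infty&\text{otherwise.}\end{cases}\]
Assign to row $a$ the potential $u_a=u_h$, where $h$ is the smallest grid point at least $(Am)_a$. Put $u_a=0$ if there is no such point. Since $\pi$ is supported on $S$ and has barycenter $m$,
\[\int\sum_au_a\big((A(\sigma-m))_a\big)\dd\pi=0 .\]
Direct substitution in \eqref{eq:pde} shows that
\[\Phi^{u_h}_{\gamma_*}(r,z)=\Phi\big(r,h+z-\nu\lambda(r)\big)-\nu z+\tfrac12\nu^2\lambda(r).\]
By Lemma~\ref{lem:V}, $\Phi^{u_h}_{\gamma_*}(t,0)=V_t(h)$. Replace $\gamma_*$ by a nearby step function $\gamma$, and each $u_a$ by a nearby smooth bounded majorant $\tilde u_a$. For a suitable grid we can arrange that
\begin{equation}\label{eq:types}
\sum_a\Phi^{\tilde u_a}_\gamma(t,0)\le\sum_aV^\iota_t((Am)_a)+\frac{\eta N}4 .
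\end{equation}
The potentials $\tilde u_a$ come from a finite family that is chosen before $\theta$.

Let $w$ range over a $\theta$-net of $\{\|w\|^2=t\}$, and write $d=\sigma-w$. For each $w$ and each assignment $(\tilde u_a)$, define
\[G(A)=\sup_{\pi'}\Big\{\int\sum_a\tilde u_a((Ad)_a)\dd\pi'+\Ent(\pi')\Big\}.\]
The supremum is over probability measures $\pi'$ on $\bS$ with $\|\int dd^\top\dd\pi'\|_F\le C\theta N$. For the net point nearest to $m$ and the assignment above, $\pi$ is feasible, and $\Ent(\pi)\le G(A)+C\theta N$.

For a feasible $\pi'$, the gradient in $A$ of the expression in braces has squared norm at most
\[CN\iint|\la d,d'\ra|\dd\pi'\dd\pi'\le C\theta N^2 .\]
Therefore $\mathbb P(G\ge\E G+\eta N/4)\le\exp(-\eta^2N/(C\theta))$. There are at most $(C/\theta)^N$ pairs of a net point and an assignment. For small $\theta$, the bound $G\le\E G+\eta N/4$ thus holds for all of them w.h.p.

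It remains to bound $\E G$. A feasible $\pi'$ has $\int R(d,w)^2\dd\pi'\le C\theta$. So it puts mass $1-O(\sqrt\theta)$ on the band $|R(d,w)|\le\theta^{1/4}$. The potentials are bounded and Lipschitz. Up to an error $o_\theta(1)N$, the quantity $G$ is therefore at most $\frac N2\log(1-t)$ plus the log-partition function on the sphere $\{d\perp w:\|d\|^2=1-t\}$ with its uniform probability measure.

Apply \eqref{eq:field} on that sphere, with $s=0$ and with $\gamma|_{[t,1]}$ rescaled to $[0,1]$. We obtain
\[\E G\le\sum_a\Phi^{\tilde u_a}_\gamma(t,0)+\frac N2\int_t^1\Big(\frac1{\lambda_\gamma(r)}-\frac1{1-r}\Big)\dd r+\frac N2\log(1-t)+o_\theta(1)N .\]
For $\gamma=\gamma_*$, the second and third terms add up to $N\cE_t$. Together with \eqref{eq:types}, this proves the proposition. No step used a lower bound on the number of rows.\qed

\subsection{Proof of Proposition~\ref{prop:upper}}

We begin with the zero-temperature form of \eqref{eq:field}. Let $v$ be a Lipschitz potential, let $t',L>0$, and let $\tilde\gamma\ge0$ be a nondecreasing step function on $[0,t')$. Put $\tilde\lambda(r)=L+\int_r^{t'}\tilde\gamma$. Let $\tilde\Phi$ solve \eqref{eq:pde} on $[0,t']$, with coefficient $\tilde\gamma$ and terminal condition $\sup_h\{v(h)-(h-x)^2/(2L)\}$. Then, w.h.p.,
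\begin{multline}\label{eq:zero}
\frac1N\log\E_s\exp\max_{\|m\|^2=t'}\Big\{\sum_av((Am)_a)+\la y,m\ra\Big\}\\
\le\alpha\tilde\Phi(0,0)+\frac12\int_0^{t'}\frac{\dd r}{\tilde\lambda(r)}+\frac s2\Big(L+\int_0^{t'}(\tilde\gamma\vee1)\Big)+\eta .
\end{multline}
To see this, apply \eqref{eq:field} with potential $\beta v(\sqrt{t'}\,\cdot)$, field $\beta\sqrt{t'}y$, and exponent $\zeta=1/\beta$. Take the order parameter whose value at $r/t'$ is $\tilde\gamma(r)/\beta$ for $r<t'-L/\beta$, and $1$ afterwards. Divide by $\beta$ and let $\beta\to\infty$. By Laplace's method the right side converges to that of \eqref{eq:zero}.

On the left side, for large $Y$ the event $\|y\|>Y$ contributes negligibly to the exponential moment. On its complement the objective is Lipschitz in $m$. So the maximum exceeds $\beta^{-1}$ times the log-partition function by at most $o_\beta(1)N$. The same truncation lets us pass between nearby values of $t$ and $t'$.

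We use \eqref{eq:zero} with $v=V^\iota_t$ and $L=\lambda(t)$. As $\iota\downarrow0$, the terminal condition decreases to $\sup_h\{V_t(h)-(h-x)^2/(2L)\}$, which is at most $\Phi(t,x)$. Up to an error that vanishes with $\iota$, we may therefore use $\Phi(t,\cdot)$ as the terminal condition. In each application we take step approximations of the stated order parameter and pass to the limit.

(a) For $t'\in[t-\lbq/2,2]$, take $\tilde\gamma(r)=\gamma_*(r+t-t')$, with $\gamma_*=0$ on negative arguments. Since $\gamma_*$ vanishes on $[0,\lbq)$, this only changes the length of the initial interval on which the heat equation is solved. After adding $\cE_t$, and using $\lambda(t)+t\le1$, the right side of \eqref{eq:zero} is at most $\Ps+s/2+C|t'-t|+\eta$. For large $C_0$, the penalty in $\Psi_t$ absorbs $C|t'-t|$. It also handles the radii $t'<t-\lbq/2$, because $V^\iota_t\le0$. A finite net of radii completes the proof.

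(b) Let $r=q(s)$, fix $t'=t>r$, and take $\tilde\gamma=\gamma_*+\epsilon\mathbf 1_{[r,t)}$. By the Cole--Hopf formula on $[r,t]$, we have $\tilde\Phi(r,\cdot)=\Phi(r,\cdot)+w_\epsilon$, where
\[0\le w_\epsilon\le\epsilon|\Phi(r,\cdot)|,\qquad\frac{w_\epsilon(x)}\epsilon\to\frac12\E\Big[\int_r^t\Phi'(r',X_{r'})^2\dd r'\,\Big|\,X_r=x\Big].\]
Since $\gamma_*\le1$, Jensen's inequality in each step of the recursion gives $\tilde\Phi(0,0)\le\Phi(0,0)+\log\E e^{w_\epsilon(X_r)}$. The variable $X_r$ is sub-Gaussian, so this is $\Phi(0,0)+\frac\epsilon2\int_r^t\Gamma+o(\epsilon)$.

After adding $\cE_t$, the right side of \eqref{eq:zero} is at most
\[\Ps+\frac s2+\frac\epsilon2\int_r^t\big(s-\tau(r')\big)\dd r'+o(\epsilon)+\eta .\]
The integral is negative by Definition~\ref{def:adm}(ii). This gives a strict gain at $t$, and hence on a neighborhood of $t$. Cover $[t_-,t_+]$ by finitely many such neighborhoods. Decreasing $\iota$ only decreases $\TAP$, so one $\iota$ serves for all of them.

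(c) Apply \eqref{eq:field} to the hard potential, with $\zeta=1-b$. Take $\gamma=(1-b)\gamma_*$ on $[0,q(s))$ and $\gamma=1$ afterwards. By the first variation formula, the right side is
\[\Ps+\frac b2\int_{\ubq}^{q(s)}\tau+\frac s2\big(1-bq(s)\big)+o(b)=\Ps+\frac s2-bK(s)+o(b).\]
Taking $b$ small proves the claim.\qed

\section{Properties of the variational principle}\label{sec:var}

Let $\cN$ be the standard Gaussian tail function, and let $\cA=-\cN'/\cN$ be the inverse Mills ratio. We have $\cA(y)>y$, $0<\cA'<1$ and $\cA''>0$ \cite{Sam}. For $t\ge\ubq$,
\[\Phi(t,x)=\log\cN\Big(\frac{\kappa-x}{\sqrt{1-t}}\Big).\]

\subsection{Proof of Lemma~\ref{lem:V}}

The argument works for any $\gamma\in\cU$. Fix $T\in(t,1)$ with $\gamma=1$ on $[T,1]$, and start $X$ from $x$ at time $t$. Put $w=-\Phi''\ge0$ and $\chi=1-\lambda w$. By It\^o's formula, along $X$ the drift of $w$ is $\gamma w^2$ and the drift of $\chi$ is $\gamma w\chi$. So each of them, multiplied by $\exp(-\int\gamma w)$, is a martingale. Both are positive at time $T$, since $0<\cA'<1$. Hence both are positive at $(t,x)$, which is the first assertion.

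It follows that $H(t,x)=x+\lambda(t)\Phi'(t,x)$ is increasing in $x$. The formulas $V_t(H)=\Phi+\lambda(\Phi')^2/2$, $V_t'(H)=\Phi'$ and $V_t''(H)=\Phi''/\chi$ are then elementary. Along $X$, the process $H$ is a martingale, and $\Phi+\lambda(\Phi')^2/2$ is a submartingale.

We have $\partial X_T/\partial x=\exp(-\int\gamma w)\ge\lambda(T)/\lambda(t)$. So $X_T\downarrow-\infty$ as $x\downarrow-\infty$. The explicit formula at time $T$ shows that $H(T,X_T)\downarrow\kappa$ and $V_T(H(T,X_T))\downarrow-\infty$. By monotone convergence, $H(t,x)\to\kappa$ and $V_t(H(t,x))\to-\infty$. In particular $V_t=-\infty$ on $(-\infty,\kappa]$.

Finally, $\Phi(t,x)\ge\E\,\Phi(T,x+\sqrt{T-t}Z)\to0$ as $x\to\infty$. Together with $V_t(h)\le\Phi(t,h)\le0$, this gives $V_t(+\infty)=0$.\qed

\subsection{Proof of Proposition~\ref{prop:jam}}

On $\Lambda$, differentiating $\tau=0$ gives $\alpha\lambda^2\E(\Phi'')^2=1$ on $[\lbq,\ubq]$. By Lemma~\ref{lem:V}, this forces $\alpha>1$.

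For $t\ge\ubq$, put $Y_t=(\kappa-X_t)/\sqrt{1-t}$ and $f=(\cA')^2$. Then $(1-t)^2\tau'(t)=1-\alpha\E f(Y_t)$, and this vanishes at $\ubq$. It suffices to show that $\E f(Y_t)$ is strictly decreasing. By It\^o's formula,
\begin{equation}\label{eq:gen}
(1-t)\frac{\dd}{\dd t}\E f(Y_t)=\E\Big[\big(\tfrac12Y_t-\cA(Y_t)\big)f'(Y_t)+\tfrac12f''(Y_t)\Big].
\end{equation}
By Girsanov's theorem, the density of $X_t$ with respect to $N(0,t)$ is
\[e^{\Phi(t,x)}\,\E\Big[\exp\Big(-\int_{[0,t]}\Phi(r,B_r)\dd\gamma_*(r)\Big)\,\Big|\,B_t=x\Big].\]
A similar factorization is used for the SK model in \cite{Lop}. The conditional expectation is nonincreasing in $x$, because $\Phi$ and the Brownian bridge both increase with $x$. Hence the law of $Y_t$ is a mixture, over $b\in[-\infty,\infty)$, of densities proportional to
\[\cN(y)\varphi(y)\mathbf 1_{y\ge b},\qquad\varphi(y)=\exp\Big(-\frac{(\kappa-\sqrt{1-t}\,y)^2}{2t}\Big).\]
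Put $W=f'\cN\varphi>0$. After an integration by parts, the contribution of one such density to \eqref{eq:gen} is a negative multiple of
\begin{equation}\label{eq:flux}
W(b)+\int_b^\infty W(y)\big[\cA(y)-y+(\log\varphi)'(y)\big]\dd y .
\end{equation}
We show that this is positive when $\epsilon=(1+|\kappa|)\sqrt{1-t}/t$ is smaller than a universal constant. The hypothesis of the proposition guarantees this for all $t\ge\ubq$.

We have $(\log\varphi)'(y)\ge-\epsilon\max(1,y)$, and $\varphi$ is decreasing on $[0,\infty)$. The asymptotic expansion of the Mills ratio gives $f'\cN\asymp y^{-4}e^{-y^2/2}$ on $[1,\infty)$. So $\int_b^\infty yW\le CW(b)$ for $b\ge1$, with $C$ universal. This settles the case $b\ge1$.

For $b<1$, the integral over $[1,\infty)$ is at least $-C\epsilon W(1)$. On $(-\infty,1]$ the bracket is at least $\cA(1)-1-\epsilon\ge1/4$. Also $W\ge cW(1)$ on $[0,1]$. So the remaining terms of \eqref{eq:flux} add up to at least $cW(1)/4$, and the total is positive.\qed

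\subsection{Proof of Proposition~\ref{prop:vol}}

\emph{The identity \eqref{eq:area}.} On $[\ubq,1]$, the process $X$ is a Brownian motion conditioned to end above $\kappa$. The mean relative entropy of this conditioning is $\frac12\int_{\ubq}^1\Gamma=-\E\Phi(\ubq,X_{\ubq})<\infty$. Together with It\^o's formula on $[0,\ubq]$, this gives $\Phi(0,0)=-\frac12\int_0^1\gamma_*\Gamma$. Since $\Gamma$ is increasing and integrable, $(1-t)\Gamma(t)\to0$. Hence $(1-t)\tau(t)\to1$.

Substitute $\alpha\Gamma=\int_0^\cdot\lambda^{-2}-\tau$, integrate by parts, and use that $\gamma_*\tau=0$ on $[0,\ubq]$. This gives
\[\Ps=\lim_{t\to1}\Big(\frac12(1-t)\tau(t)+\frac12\int_{\ubq}^t\tau+\frac12\log(1-t)\Big).\]
With $s=\tau(t)$, the first two terms equal $s/2-K(s)$, and $\log(1-t)+\log(1+s)\to0$. This proves \eqref{eq:area}.

\emph{The volume.} The upper bound is \eqref{eq:field} with $s=0$. For the lower bound we use the theorem of \cite{OAI}: for every bounded continuous $u$,
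\begin{equation}\label{eq:soft}
\frac1N\log\int e^{\sum_au((A\sigma)_a)}\dd\mu\longrightarrow\inf_{\gamma\in\cU}\big\{\alpha\Phi^u_\gamma(0,0)+\cE(\gamma)\big\},
\end{equation}
in expectation and in probability. We pass to hard constraints in three steps. Let $\kappa'=\kappa+\delta<0$, with $\delta$ small.

\emph{Step 1: $\Ps(\alpha,\kappa')\to\Ps(\alpha,\kappa)$ as $\delta\to0$.} Raising the margin by $\delta$ replaces $\Phi_\gamma(0,0)$ by $\Phi_\gamma(0,-\delta)$. Write $\lambda_0=\lambda_\gamma(0)$. From $\Phi_\gamma\le0$ and $\Phi_\gamma''(0,\cdot)\ge-1/\lambda_0$ we get $\lambda_0\Phi_\gamma'(0,0)^2\le-2\Phi_\gamma(0,0)$. Therefore
\[\Phi_\gamma(0,-\delta)\ge(1+\delta)\Phi_\gamma(0,0)-\delta/\lambda_0 .\]
Also $2\cE(\gamma)\ge1/\lambda_0-1+\log\lambda_0$, so $1/\lambda_0\le C(1+\cE(\gamma))$. It follows that
\[\Ps(\alpha,\kappa')\ge(1-C\delta)\,\Ps\Big(\frac{1+\delta}{1-C\delta}\,\alpha,\ \kappa\Big)-C\delta .\]
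The function $\Ps(\cdot,\kappa)$ is concave and finite on $(0,\alpha_{\rm SAT})$, hence continuous there. This proves Step 1, since $\Ps(\alpha,\kappa')\le\Ps(\alpha,\kappa)$.

\emph{Step 2: approximate solutions.} Let $S_\eta=\{\sigma\in\bS:\|(\kappa'\mathbf 1-A\sigma)_+\|\le\eta\}$. Use \eqref{eq:soft} with $u(x)=-\beta\min\{(\kappa'-x)_+^2,L^2\}$. The limit is at least $\Ps(\alpha,\kappa')$, and the mean of $-\sum_au((A\sigma)_a)$ under the Gibbs measure is at most $CN$.

The potential $u$ is minimal on $x<\kappa'-L$. So the averaged Gibbs law of $(A\sigma)_a$ on that region is dominated by the standard Gaussian law. Taking $\beta$ and $L$ large, the Gibbs mean of $\|(\kappa'\mathbf 1-A\sigma)_+\|^2$ becomes arbitrarily small. Thus $\mu(S_{\eta/2})\ge e^{(\Ps(\alpha,\kappa')-\eta)N}$ with probability at least $1/2$. By Gaussian isoperimetry, w.h.p.\ $A$ is within Frobenius distance $\eta/2$ of such a matrix. So w.h.p.\ the same lower bound holds for $\mu(S_\eta)$.

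\emph{Step 3: rounding.} Let $\sigma\in S_\eta$, with $\eta\ll\delta$. By duality, the Euclidean distance from $\sigma$ to $\{x:Ax\ge(\kappa+\delta/2)\mathbf 1\}$ is
\[\sup_{\nu\ge0}\frac{\la\nu,(\kappa+\delta/2)\mathbf 1-A\sigma\ra_+}{|A^\top\nu|}\le\sup_{\nu\ge0}\frac{\big(\eta\sqrt N|\nu|-\frac\delta2|\nu|_1\big)_+}{|A^\top\nu|}.\]
Only vectors with $|\nu|_1\le(2\eta/\delta)\sqrt N|\nu|$ contribute. By Gordon's inequality \cite{Gor}, w.h.p.\ all such vectors satisfy $|A^\top\nu|\ge|\nu|/2$. So the distance is at most $2\eta\sqrt N$.

Let $x=\sigma+bZ$, with $Z\sim N(0,I_N)$. Apply the Cameron--Martin bound for symmetric sets, and then \v Sid\'ak's inequality, to $\{v:|Av|_\infty\le\delta/4\}$. For fixed $\delta$ we obtain
\[\mathbb P_Z\big(Ax\ge(\kappa+\delta/4)\mathbf 1\big)\ge\exp\big(-(2\eta^2/b^2+o_b(1))N\big).\]
The event $\|x\|<1-\delta/(4|\kappa|)$ has probability at most $e^{-c\delta^2N/b^2}$, which is much smaller when $\eta\ll b\ll\delta$. On the first event and off the second, $x/\|x\|\in S$, because $\kappa<0$.

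If $\sigma$ is uniform on $\bS$, then so is $x/\|x\|$. Therefore
\[\mu(S)\ge\tfrac12\,\mu(S_\eta)\exp\big(-(2\eta^2/b^2+o_b(1))N\big).\]
Letting $\eta$, then $b$, then $\delta$ tend to zero completes the proof.\qed

\begin{small}
\begin{thebibliography}{FPSUZ}
\bibitem[ABS]{ABS} S. Arora, B. Barak, D. Steurer. Subexponential algorithms for unique games and related problems. \emph{J. ACM} 62, 2015.
\bibitem[AL]{AL} P. M. Aronow, P. Lopatto. The negative spherical perceptron: capacity, isostatic jamming, and full replica symmetry breaking. Preprint, 2026.
\bibitem[AMZ]{AMZ} B. L. Annesi, E. M. Malatesta, F. Zamponi. Exact full-RSB SAT/UNSAT transition in infinitely wide two-layer neural networks. \emph{SciPost Phys.} 18:118, 2025.
\bibitem[Cel]{Cel} M. Celentano. Sudakov--Fernique post-AMP, and a new proof of the local convexity of the TAP free energy. \emph{Ann. Probab.} 52, 2024.
\bibitem[CM]{CM} H.-B. Chen, J.-C. Mourrat. On Hamilton--Jacobi equations and perceptron models. arXiv:2611.20870.
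\bibitem[CPS]{CPS} W.-K. Chen, D. Panchenko, E. Subag. Generalized TAP free energy. \emph{Comm. Pure Appl. Math.} 76, 2023.
\bibitem[DEZ]{DEZ} J. Ding, R. Eldan, A. Zhai. On multiple peaks and moderate deviations for the supremum of a Gaussian field. \emph{Ann. Probab.} 43, 2015.
\bibitem[DHMR]{DHMR} H. Du, B. Huang, S. Mohanty, A. Rajaraman. Sampling from the Sherrington--Kirkpatrick model up to criticality. arXiv:2610.17717.
\bibitem[EAS]{EAS} A. El Alaoui, M. Sellke. Algorithmic pure states for the negative spherical perceptron. \emph{J. Stat. Phys.} 189, 2022.
\bibitem[Eld]{Eld} R. Eldan. Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation. \emph{Probab. Theory Related Fields} 176, 2020.
\bibitem[EMS]{EMS} A. El Alaoui, A. Montanari, M. Sellke. Sampling from the Sherrington--Kirkpatrick Gibbs measure via algorithmic stochastic localization. \emph{FOCS}, 2022.
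\bibitem[FPSUZ]{FPSUZ} S. Franz, G. Parisi, M. Sevelev, P. Urbani, F. Zamponi. Universality of the SAT-UNSAT (jamming) threshold in non-convex continuous constraint satisfaction problems. \emph{SciPost Phys.} 2:019, 2017.
\bibitem[Gar]{Gar} E. Gardner. The space of interactions in neural network models. \emph{J. Phys. A} 21, 1988.
\bibitem[Gor]{Gor} Y. Gordon. On Milman's inequality and random subspaces which escape through a mesh in $\R^n$. \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1317, 1988.
\bibitem[HSS]{HSS} B. Huang, M. Sellke, N. Sun. Algorithmic threshold for high-dimensional projection pursuit I: general theory. arXiv:2608.29416.
\bibitem[JT]{JT} A. Jagannath, I. Tobasco. A dynamic programming approach to the Parisi functional. \emph{Proc. Amer. Math. Soc.} 144, 2016.
\bibitem[Lop]{Lop} P. Lopatto. Full replica symmetry breaking in the Sherrington--Kirkpatrick model. arXiv:2607.11756.
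\bibitem[LSS]{LSS} H. Lee, J. S. Sandhu, J. Shi. Potential Hessian Ascent IV: Sampling the Sherrington--Kirkpatrick model at $\beta<1$. arXiv:2609.30590.
\bibitem[Mou]{Mou} J.-C. Mourrat. Nonconvex interactions in mean-field spin glass models. \emph{Probab. Math. Phys.} 2, 2021.
\bibitem[MZ]{MZ} A. Montanari, K. Zhou. Which exceptional low-dimensional projections of a Gaussian point cloud can be found in polynomial time? arXiv:2406.02970.
\bibitem[OAI1]{OAI} OpenAI. The free energy of the spherical random perceptron. Preprint, github.com/openai/math, September 2026.
\bibitem[OAI2]{OAIj} OpenAI. Microscopic jamming in the negative spherical perceptron. Preprint, github.com/openai/math, September 2026.
\bibitem[OAI3]{OAIg} OpenAI. A typical-start upper bound for low-temperature SK Glauber dynamics. Preprint, github.com/openai/math, September 2026.
\bibitem[Pan]{Pan} D. Panchenko. \emph{The Sherrington--Kirkpatrick Model}. Springer, 2013.
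\bibitem[Sam]{Sam} M. R. Sampford. Some inequalities on Mill's ratio and related functions. \emph{Ann. Math. Statist.} 24, 1953.
\bibitem[SC]{SC} J. W. Silverstein, S.-I. Choi. Analysis of the limiting spectral distribution of large dimensional random matrices. \emph{J. Multivariate Anal.} 54, 1995.
\bibitem[ST]{ST} M. Shcherbina, B. Tirozzi. Rigorous solution of the Gardner problem. \emph{Comm. Math. Phys.} 234, 2003.
\bibitem[Sub]{Sub} E. Subag. Free energy landscapes in spherical spin glasses. \emph{Duke Math. J.} 173, 2024.
\bibitem[TOH]{TOH} C. Thrampoulidis, S. Oymak, B. Hassibi. Regularized linear regression: a precise analysis of the estimation error. \emph{COLT}, 2015.
\end{thebibliography}
\end{small}

\end{document}
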